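\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\bD}{\mathbf D}
\newcommand{\bL}{\mathbf L}
\DeclareMathOperator*{\Res}{Res}
\begin{document}
\title{Discrete zero curvature representations and the complete set of conservation laws for the 2+1 dimensional Blaszak--Szum lattice hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 2+1 dimensional lattice hierarchies of Blaszak and Szum are studied for Lax operators of all orders and for all flows. After giving their discrete zero curvature representation, we obtain from the discrete spectral equation one generating function of conserved densities, with explicit fluxes. We then prove that its Laurent coefficients at the points of the Riemann sphere, with one repetition omitted, give a basis of all autonomous conserved quantities. The densities considered are formal series that may contain arbitrary nested rational functions of the shift and of $\partial_y$. As a consequence, every flow other than a translation has exactly three independent local conserved quantities, or exactly two if the Lax operator has no negative powers of the shift.
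\end{abstract}

\section{Introduction}

Integrable lattices in 1+1 dimensions, such as those of Toda and Volterra, have infinitely many local conservation laws. In 2+1 dimensions the picture is less clear. The standard examples are the two-dimensional Toda lattice
\begin{equation}\label{toda}
\partial_tu_{-1}=u_{-1}(1-E^{-1})u_0,\qquad \partial_tu_0=(E-1)u_{-1}+\partial_yu_0
\end{equation}
and the differential-difference KP equation
\begin{equation}\label{dkp}
\partial_tu_0=2u_0\partial_yu_0+(E+1)(E-1)^{-1}\partial_y^2u_0 ,
\end{equation}
where $Eu(n)=u(n+1)$. Their known higher densities are nonlocal. Once $(E-1)^{-1}$ is admitted, it takes some care even to say when a conservation law is trivial.

Both equations belong to a family constructed by Blaszak and Szum [1], which we now recall. Let $\varepsilon$ be the operator with $\varepsilon u=(Eu)\varepsilon$, and let
\begin{equation}\label{L}
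L=\varepsilon^N+u_{N-1}\varepsilon^{N-1}+\dots+u_{-M}\varepsilon^{-M}-\partial_y,\qquad N\ge1,\quad M\ge0 .
\end{equation}
One solves $[X_i,L]=0$ recursively for a series $X_i=\varepsilon^i+\cdots$ in decreasing powers of $\varepsilon$. If $A_i$ is the part of $X_i$ with nonnegative powers, the hierarchy is
\begin{equation}\label{BS}
L_{t_i}=[A_i,L],\qquad i=1,2,\dots
\end{equation}
Hamiltonian structures were given in [1]. Zhu [2] found discrete zero curvature representations and an infinite sequence of conservation laws for the first flows in the five cases $(N,M)=(1,0)$, $(1,1)$, $(2,0)$, $(2,1)$, $(3,1)$. Some of these lattices were related to earlier equations in [3]. Conserved quantities of the two-dimensional Toda hierarchy were constructed in [4, 5]. For the differential-difference KP hierarchy, Fu, Huang, Tamizhmani and Zhang [6] obtained an autonomous sequence and an explicitly time dependent one. These are existence results. To our knowledge, it has not been decided for any of the hierarchies \eqref{BS} whether the known autonomous conserved quantities are all that exist.

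In this paper we determine all of them, for every $N$, every $M$ and every flow other than translation in $y$. Section 2 gives the zero curvature representation, a routine extension of [2]. Section 3 constructs a generating function $h(x)$ of conserved quantities. Section 4 contains the main results:
\begin{itemize}
\item The Laurent coefficients of $h(x)$ at all points of the Riemann sphere span the conserved quantities, and they satisfy exactly one linear relation (Theorem \ref{main}).
\item The quantities that are local in $y$ come from $x=\infty$ and, if $M\ge1$, from $x=0$. The fully local ones form a space of dimension three if $M\ge1$, and two if $M=0$ (Theorem \ref{local}).
\end{itemize}
It follows that the sequences of [2] for $M=1$ are linearly independent but incomplete.

We use the symbolic method of Gel'fand and Dikii [7], which was developed for nonlocal equations in [8] and for 2+1 dimensional Lax equations in [9]. Two further ideas are borrowed. The study of a conserved density through its terms of lowest degree goes back to the uniqueness theorem for the KdV equation [10]. Zakharov and Schulman [11, 12] showed that resonances constrain the quadratic part of an integral. They also found that the three-wave resonances of the KP equation admit invariants of the form $f(p)-f(q)$. The systems \eqref{BS} have $N+M$ branches of the dispersion law, and a quadratic form may couple different branches. The main new step is an exact evaluation of the three-wave interaction on all branches, which excludes such couplings.

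\section{Discrete zero curvature representation for the Blaszak--Szum hierarchies}

In this section we define a ring containing the nonlocal expressions that we need. We then describe the flows in this ring and give their Lax matrices.

\medskip\noindent{\bf (1)} Formal series and their symbols.

Fix complex constants $\bar u_{-M},\dots,\bar u_{N-1}$. They are arbitrary, except that $\bar u_{-M}\neq0$ if $M\ge1$. Put $\bar u_N=1$ and
\[
P(x)=\sum_{j=-M}^{N}\bar u_jx^j,\qquad v_j=u_j-\bar u_j,\qquad v(x)=\sum_{j=-M}^{N-1}v_jx^j .
\]
Let $\V$ be the span of $x^{-M},\dots,x^{N-1}$. Let $\Lambda=\C[x]$ if $M=0$, and $\Lambda=\C[x,x^{-1}]$ if $M\ge1$.

A \emph{momentum} is a pair $\kappa=(z,\eta)\in\C^*\times\C$. We write $\kappa+\kappa'=(zz',\eta+\eta')$, so the zero momentum is $(1,0)$. For momenta $\kappa_1,\dots,\kappa_m$ and a set $S$ of indices, put $\kappa_S=\sum_{i\in S}\kappa_i$. The total momentum is denoted by $(Z,Y)$.

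To find the \emph{symbol} of an expression of degree $m$ in $v$, substitute
\[
v(x)=\sum_{i=1}^m s_i\,z_i^ne^{\eta_iy}\,w_i(x),\qquad w_i\in\V,
\]
and take the coefficient of $s_1\cdots s_mZ^ne^{Yy}$. Let $\R^{(m)}$ be the space of all functions $F(\kappa_1,w_1;\dots;\kappa_m,w_m)$ with the following properties:
\begin{itemize}
\item $F$ is symmetric in the $m$ pairs and linear in each $w_i$;
\item $F$ is rational in the momenta, and its denominator is a product of polynomials, each depending on a single partial sum $\kappa_S$.
\end{itemize}
Put $\R^{(0)}=\C$, $\R=\prod_{m\ge0}\R^{(m)}$ and $\R_+=\prod_{m\ge1}\R^{(m)}$. A superscript $(m)$ always denotes the component of degree $m$. The usual operations become
\[
(FG)(1,\dots,m)=\sum_SF(S)G(S^c),\qquad EF=ZF,\qquad \partial_yF=YF .
\]
Every rational function $r(E,\partial_y)$ acts on $\R_+$, as multiplication by $r(Z,Y)$. Thus $\R$ contains the Taylor series at $u=\bar u$ of all analytic local expressions. It also contains everything obtained from them by repeatedly taking products and applying operators $r(E,\partial_y)$ to elements of $\R_+$. A series is \emph{$y$-local} if its symbols are polynomial in the $\eta_i$. It is \emph{local} if they are also Laurent polynomials in the $z_i$.

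A flow $v_t=K=\sum_{j=-M}^{N-1} K_jx^j$ with $K_j\in\R_+$ acts on $\R$ by the chain rule
\begin{equation}\label{chain}
F_t(1,\dots,m)=\sum_{S\ne\emptyset}F\big(\kappa_S,K(S);\,S^c\big).
\end{equation}
This is a derivation, and it commutes with every $r(E,\partial_y)$.

\medskip\noindent{\bf (2)} The flows.

For an operator $X=\sum X_j\varepsilon^j$ we write $X(x)=\sum X_jx^j$ and $X(xE)=\sum X_jx^jE^j$. Put
\[
\bD=P(xE)-P(x)-\partial_y,\qquad D_\kappa(x)=P(zx)-P(x)-\eta .
\]
On a symbol of total momentum $\kappa$, the operator $\bD$ is multiplication by $D_\kappa(x)$. For $A=Q(\varepsilon)+B$ with $Q\in\Lambda$, the commutator $K=[A,L]$ is
\begin{equation}\label{K}
K(x)=\big(Q(xE)-Q(x)\big)v(x)+[B,v](x)-\bD B(x).
\end{equation}

\begin{lemma}\label{flows}
For each $Q\in\Lambda$ there is a unique finite sum $B=\sum B_j\varepsilon^j$, with $B_j\in\R_+$ and with $j\ge0$ if $M=0$, such that $[Q(\varepsilon)+B,L]$ contains only the powers $\varepsilon^{-M},\dots,\varepsilon^{N-1}$.
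\end{lemma}

\begin{proof}
In degree $m$, equation \eqref{K} reads $\Phi^{(m)}=D_\kappa B^{(m)}+K^{(m)}$, where $\Phi^{(m)}$ involves $B$ only through $B^{(m-1)}$. The top coefficient of $D_\kappa$ is $Z^N-1$. For $M\ge1$ the bottom one is $\bar u_{-M}(Z^{-M}-1)$. Both are invertible, so division gives a unique quotient $B^{(m)}$ with values in $\Lambda$ and a unique remainder $K^{(m)}$ with values in $\V$.

Let the exponents of $Q$ lie in $[-k',k]$, with $k,k'\ge0$. By induction, those of $\Phi^{(m)}$ lie in $[-k'-M,k+N-1]$ and those of $B^{(m)}$ in $[-k',k-1]$. Hence $B$ is a finite sum.
\end{proof}

We call $L_t=[A,L]$ the \emph{flow of $Q$}. The flows \eqref{BS} are of this form, with $Q$ a monic polynomial of degree $i$. Indeed, each step of the recursion for $X_i$ inverts $E^N-1$ on an element of $\R_+$, and $[A_i,L]=[A_i-X_i,L]$ contains only the allowed powers. For $M\ge1$, negative powers in $Q$ give further flows.

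If $Q=\beta P+\gamma$ with constant $\beta,\gamma$, then $A=\beta(L+\partial_y)+\gamma$, and the flow is the translation $v_t=\beta v_y$. All other flows are called \emph{nontrivial}.

\medskip\noindent{\bf (3)} The Lax matrices.

Let $\mathcal B=\R[\lambda][\partial_y]$. Let $\mathcal E=\mathcal B[\varepsilon]$ if $M=0$, and $\mathcal E=\mathcal B[\varepsilon,\varepsilon^{-1}]$ if $M\geq1$. The operator $L-\lambda$ is monic, and $u_{-M}$ is invertible when $M\ge1$. So every $X\in\mathcal E$ is uniquely of the form
\[
X=W(L-\lambda)+\sum_{k=-M}^{N-1}\langle X\rangle_k\,\varepsilon^k,\qquad W\in\mathcal E,\quad \langle X\rangle_k\in\mathcal B .
\]
For $-M\le j,k\le N-1$ define
\begin{equation}\label{UV}
U_{jk}=\begin{cases}\delta_{j+1,k},& j<N-1,\\ (\lambda+\partial_y)\delta_{k0}-u_k,& j=N-1,\end{cases}
\qquad V_{jk}=\langle\varepsilon^jA\rangle_k .
\end{equation}

\begin{theorem}
The flow of any $Q\in\Lambda$ is equivalent to $U_t=(EV)U-UV$.
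\end{theorem}

\begin{proof}
Put $\nabla X=X_t+XA$. The Lax equation gives $\nabla(W(L-\lambda))=(\nabla W)(L-\lambda)$. Hence $\nabla$ acts on the free $\mathcal B$-module $\mathcal E/\mathcal E(L-\lambda)$, and it commutes with left multiplication by $\varepsilon$. The column $\Psi$ of the classes of $\varepsilon^{-M},\dots,\varepsilon^{N-1}$ satisfies $\varepsilon\Psi=U\Psi$ and $\nabla\Psi=V\Psi$. Therefore
\[
(U_t+UV)\Psi=\nabla\varepsilon\Psi=\varepsilon\nabla\Psi=(EV)U\Psi .
\]
Conversely, the last row of the matrix equation determines every $u_{k,t}$.
\end{proof}

\section{Infinitely many conservation laws for the Blaszak--Szum hierarchies}

In this section we solve the spectral equation near each point of the Riemann sphere. We show that each solution gives an infinite sequence of conservation laws, with densities common to all flows.

\medskip\noindent{\bf (1)} Densities and conserved quantities.

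Without a restriction on fluxes, every $\rho\in\R_+$ would be conserved, with flux $(E-1)^{-1}\rho_t$. We therefore require that densities and fluxes can be integrated over $y$ and then summed over $n$. For symbols, this means restriction to zero total momentum.

Take $\kappa_1,\dots,\kappa_{m-1}$ and $(Z,Y)$ as independent variables. Call $F\in\R_+$ a \emph{density} if the rational function
\[
\Big(\int F\Big)^{(m)}=\lim_{Z\to1}\ \lim_{Y\to0}F^{(m)}
\]
exists for each $m$. The sequence of these limits is the \emph{functional} $\int F$. Let $\D$ be the space of densities. A functional is local, or $y$-local, if it has a density of that kind.

\begin{lemma}\label{dens}
{\rm(a)} $\D$ contains the $v_j$ and all products $FG$ with $F,G\in\R_+$. It is stable under $E^{\pm1}$ and $\partial_y$, and $\int\partial_yF=0$ for $F\in\D$.

{\rm(b)} Let $F\in\R_+$ and $k\ne0$. Then $(E^k-1)F$ is a density with zero integral if and only if $F\in\D$.

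{\rm(c)} The denominator of $(\int F)^{(m)}$ is a product of polynomials, each depending on one $\kappa_S$ with $S$ a proper subset.

{\rm(d)} If all $K_j\in\D$, then $F\mapsto F_t$ preserves $\D$ and induces a map $I\mapsto I_t$ on functionals. If $I^{(1)}=0$, then $I_t$ is given by \eqref{chain}, summed over proper subsets $S$.
\end{lemma}

\begin{proof}
For a proper nonempty subset $S$, the sum $\kappa_S$ remains a free variable when the total momentum is zero. So a nonzero polynomial in $\kappa_S$ remains nonzero. The symbol of a product has only such denominators. This proves the claim on products, and the rest of (a) is immediate. Part (b) holds because $Z^k-1$ has a simple zero at $Z=1$.

For (c), multiply $F^{(m)}$ by the factors of its denominator that belong to proper subsets. The result is a Laurent polynomial in the $z_i,\eta_i$ with $i<m$, with coefficients in $\C(Z,Y)$. Its limit is taken coefficient by coefficient.

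For (d), consider one term of \eqref{chain}. If $S$ is proper, its limit is obtained by replacing $F$ with $\int F$. If $S$ is the whole set, its limit is $(\int F)^{(1)}$ applied to $\int K$.
\end{proof}

A functional $I=\int\rho$ is \emph{conserved} if $I_t=0$. By (b), this is equivalent to $\rho_t=(E-1)J$ with $J\in\D$, and $I=0$ is equivalent to $\rho\in(E-1)\D$. Every law $\rho_t+\beta_y=(E-1)J$ with $\rho,J\in\D$ gives a conserved functional, provided $\beta$ has no pole on $Y=0$. In particular, this holds for every analytic local conservation law in the usual sense, after its constant terms are dropped.

\medskip\noindent{\bf (2)} Solution of the discrete spectral equation.

The substitution $\psi=x^ne^{(P(x)-\lambda)y}\phi$ turns $L\psi=\lambda\psi$ into
\begin{equation}\label{spec}
\bL\phi=0,\qquad \bL=\bD+v(xE).
\end{equation}
Fix $\xi\in\mathbb P^1=\C\cup\{\infty\}$. Expand all functions of $x$ in the local parameter $x-\xi$, or $1/x$ if $\xi=\infty$. Then $\bD$ is invertible in each degree $m\ge1$. Hence a solution of \eqref{spec} is determined by its component of degree zero. We take
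\[
\phi^{(0)}=1,\qquad \phi^{(m)}=-\bD^{-1}v(xE)\phi^{(m-1)},
\]
and define
\begin{equation}\label{sigma}
\sigma=v(xE)\phi=-\bD\phi .
\end{equation}
This is the Born series familiar from scattering theory. Its symbols are the expansions of the rational functions
\begin{equation}\label{born}
\sigma^{(m)}=(-1)^{m-1}\sum w_m(z_1\cdots z_{m-1}x)\prod_{i=1}^{m-1}\frac{w_i(z_1\cdots z_{i-1}x)}{D_{\kappa_1+\dots+\kappa_i}(x)},
\end{equation}
where the sum runs over the $m!$ permutations of the pairs $(\kappa_i,w_i)$.

Each ratio in \eqref{born} is regular at every fixed $\xi$ and vanishes at $\infty$. Thus $\phi$ is a power series in the local parameter, and
\[
\sigma=\sum_{j\le N-1}\sigma_{\infty,j}x^j,\qquad
\sigma=\sum_{j\ge-M}\sigma_{0,j}x^j,\qquad
\sigma=\sum_{j\ge0}\sigma_{\xi,j}(x-\xi)^j
\]
at $\infty$, at $0$ and at $\xi\in\C^*$ respectively. Since $\sigma=v(x)+v(xE)(\phi-1)$, all these coefficients are densities. Put
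\[
h_{\xi,j}=\int\sigma_{\xi,j},
\]
with $h_{\xi,j}=0$ outside the stated ranges. The symbols of $h_{\xi,j}$ are the Laurent coefficients of the functions $h^{(m)}(x)$ obtained from \eqref{born} at zero total momentum. We write $h(x)$ for the sequence of these functions.

The densities $\sigma_{\infty,j}$ are $y$-local, and they are polynomials of degree at most $N-j$. If $M\ge1$, the $\sigma_{0,j}$ are $y$-local too.

\medskip\noindent{\bf (3)} The conservation laws and their fluxes.

\begin{theorem}\label{laws}
For the flow of any $Q\in\Lambda$, and at any $\xi\in\mathbb P^1$, put
\[
\tau=B(xE)\phi,\qquad J=\frac{Q(xE)-Q(x)}{E-1}\,\sigma-\frac{P(xE)-P(x)}{E-1}\,\tau .
\]
Then
\begin{equation}\label{law}
\sigma_t-\tau_y=(E-1)J .
\end{equation}
The $B_j$, the $K_j$ and the Laurent coefficients of $\tau$ and $J$ are densities. Hence every $h_{\xi,j}$ is conserved.
\end{theorem}

\begin{proof}
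The Lax equation gives $\bL_t=[A(xE),\bL]$. So $\phi_t-A(xE)\phi+Q(x)\phi$ solves \eqref{spec}. Its component of degree zero vanishes, so
\[
\phi_t=\big(Q(xE)-Q(x)\big)\phi+\tau .
\]
Applying $-\bD$ gives \eqref{law}.

Take $\xi=\infty$ and write $\tau=\sum\tau_jx^j$ and $Q=\sum Q_ix^i$. For $j\ge0$ we have $\sigma_{\infty,j+N}=0$, so the coefficient of $x^{j+N}$ in \eqref{law} gives
\[
(E^N-1)\tau_j=\sum_iQ_i(E^i-1)\sigma_{\infty,j+N-i}-\sum_{i<N}\bar u_i(E^i-1)\tau_{j+N-i}+\partial_y\tau_{j+N}.
\]
For large $j$ we have $\tau_j=0$. Descending induction and Lemma \ref{dens}(a),(b) show that $\tau_j\in\D$ for all $j\ge0$. Since $\tau_j-B_j$ is a sum of products of elements of $\R_+$, also $B_j\in\D$ for $j\ge0$.

If $M\ge1$, take $\xi=0$ and $j<0$. Then $\sigma_{0,j-M}=0$. The coefficient of $x^{j-M}$ expresses $\bar u_{-M}(E^{-M}-1)\tau_j$ in the same way through $\sigma$ and the $\tau_i$ with $i<j$. Ascending induction gives $B_j\in\D$ for $j<0$.

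Now \eqref{K} shows that $K_j\in\D$. At any $\xi$, the formula $\tau=B(x)+B(xE)(\phi-1)$ shows that the coefficients of $\tau$ are densities. The two quotients in $J$ are Laurent polynomials in $E$ and $x$, so the coefficients of $J$ are densities as well.
\end{proof}

\medskip\noindent{\bf (4)} The first conserved quantities.

Formula \eqref{born} gives $h_{\infty,N-1}=\int v_{N-1}$. If $N=1$, it gives $\sigma_{\infty,-1}=v_{-1}-v_0(E-1)^{-1}v_0$, where $v_{-1}=0$ if $M=0$. Since $(z-1)^{-1}+(z^{-1}-1)^{-1}=-1$, we get
\begin{equation}\label{energy}
h_{\infty,-1}=\int\Big(v_{-1}+\frac12v_0^2\Big)\qquad(N=1).
\end{equation}

If $M\ge1$, let $\phi_0$ be the value of $\phi$ at $x=0$. The lowest terms of \eqref{spec} and \eqref{sigma} give
\[
\ln\frac{u_{-M}}{\bar u_{-M}}=(1-E^{-M})\ln\phi_0,\qquad \sigma_{0,-M}=\bar u_{-M}(1-E^{-M})\phi_0 .
\]
The series $\phi_0-1-\ln\phi_0$ is a product of elements of $\R_+$. Therefore
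\begin{equation}\label{log}
h_{0,-M}=\bar u_{-M}\int\ln\frac{u_{-M}}{\bar u_{-M}} .
\end{equation}

For $M=1$, the densities of [2] are the coefficients of $\ln\Gamma$, where $\Gamma=\psi_{n+1}/\psi_n=x(E\phi)/\phi$ is expanded at $x=0$. The summation constants in the recursion of [2] only change the local parameter. At $x=0$, the series $(Z-1)/D_{(Z,Y)}(x)$ has the limit $1/(xP'(x))$ coefficient by coefficient. Hence
\begin{equation}\label{zhu}
\int\ln\frac\Gamma x=\int(E-1)\ln\phi=\int(E-1)\phi=-\frac{h(x)}{xP'(x)} .
\end{equation}
So those quantities are related to $h_{0,-1},h_{0,0},h_{0,1},\dots$ by an invertible triangular transformation.

\section{Completeness of the conservation laws}

In this section the flow is nontrivial, that is, $Q\notin\C P+\C$. This assumption is necessary, since translation conserves every functional. Our main result is the following.

\begin{theorem}\label{main}
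For all $N\ge1$, $M\ge0$ and every nontrivial flow, the functionals
\[
h_{\infty,j}\ \ (j\le N-1),\qquad h_{0,j}\ \ (j\ge-M,\ j\ne0),\qquad h_{\xi,j}\ \ (\xi\in\C^*,\ j\ge0)
\]
form a basis of the space of conserved functionals. The omitted coefficient is $h_{0,0}=h_{\infty,0}=\int v_0$.
\end{theorem}

The proof occupies parts (1)--(5). Part (6) determines the local quantities.

\medskip\noindent{\bf (1)} The modes of the linearized flow.

A \emph{mode} is a pair $a=(p_a,q_a)=(p,q)$ of nonzero numbers, taken in $\C$ or in an extension field. Its momentum and frequency are
\[
\kappa_a=(z_a,\eta_a)=\big(p/q,\ P(p)-P(q)\big),\qquad \omega_a=Q(p)-Q(q).
\]
The modes over a given momentum $\kappa$ are the pairs $(zq,q)$ with $D_\kappa(q)=0$.

Call $\kappa$ \emph{regular} if $D_\kappa$ has $N+M$ distinct nonzero roots. This holds outside an algebraic curve, because $D_\kappa'$ is nonzero and does not involve $\eta$. Call $\kappa$, and the modes over it, \emph{generic} if $z$ and $\eta$ are algebraically independent over $\C$. A mode is generic exactly when $p$ and $q$ are algebraically independent.

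Write $D_a=D_{\kappa_a}$ and put
\[
\Omega_a(x)=Q(z_ax)-Q(x)-\omega_a,\qquad w_a(x)=\frac{D_a(x)}{x-q_a},\qquad \alpha_a(x)=\frac{\Omega_a(x)}{x-q_a}.
\]
Then $w_a$ lies in $\V$ and $\alpha_a$ in $\Lambda$, with scalars extended. For regular $\kappa$, the $w_a$ over $\kappa$ form a basis of $\V$. The coefficient of $w_a$ in an element $w$ is $w(q_a)/D_a'(q_a)$. As an argument of a symbol, $a$ will stand for the pair $(\kappa_a,w_a)$.

We have $(Q(z_ax)-Q(x))w_a=\omega_aw_a+D_a\alpha_a$. Uniqueness of division in \eqref{K} gives
\begin{equation}\label{lin}
K^{(1)}(a)=\omega_aw_a,\qquad B^{(1)}(a)=\alpha_a .
\end{equation}
Put $\dot P=xP'$, $\dot Q=xQ'$ and $d(p,q)=\dot P(p)-\dot P(q)$. Then, for $a=(p,q)$,
\begin{equation}\label{val}
w_a(q)=D_a'(q)=\frac{d(p,q)}q,\qquad \alpha_a(q)=\frac{\dot Q(p)-\dot Q(q)}q .
\end{equation}

The functions $\dot Q,\dot P,1$ are linearly independent. Indeed, $\dot P$ and $\dot Q$ have no constant term, $\dot P\neq0$, and the flow is nontrivial. Therefore
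\[
\Theta(p,q,r)=\det\begin{pmatrix}\dot Q(p)&\dot P(p)&1\\ \dot Q(q)&\dot P(q)&1\\ \dot Q(r)&\dot P(r)&1\end{pmatrix}
\]
is a nonzero rational function. It is invariant under cyclic permutations.

\medskip\noindent{\bf (2)} The three-wave interaction.

\begin{lemma}\label{vertex}
Let $a,b,c$ be generic modes with $\kappa_c=\kappa_a+\kappa_b$ and $\omega_c=\omega_a+\omega_b$. Let $C_{ab}^c$ be the coefficient of $w_c$ in $K^{(2)}(a,b)$. Then $C_{ab}^c=0$ unless, possibly after exchanging $a$ and $b$,
\[
a=(p,q),\qquad b=(q,r),\qquad c=(p,r)
\]
for some $p,q,r$. In that case
\[
C_{ab}^c=\frac{\Theta(p,q,r)}{q\,d(p,r)} .
\]
\end{lemma}

\begin{proof}
By \eqref{K} and \eqref{lin}, $K^{(2)}(a,b)=T_{ab}+T_{ba}-D_cB^{(2)}(a,b)$, where
\[
T_{ab}(x)=\alpha_a(z_bx)w_b(x)-w_a(z_bx)\alpha_b(x).
\]
Hence $C_{ab}^c=(T_{ab}(q_c)+T_{ba}(q_c))/D_c'(q_c)$. The two hypotheses give
\[
D_a(z_bx)+D_b(x)=D_c(x),\qquad \Omega_a(z_bx)+\Omega_b(x)=\Omega_c(x).
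\]
Both right sides vanish at $x=q_c$. With $x_0=z_bq_c$, this says that
\[
(x_0-q_a)\begin{pmatrix}\alpha_a(x_0)\\ w_a(x_0)\end{pmatrix}+(q_c-q_b)\begin{pmatrix}\alpha_b(q_c)\\ w_b(q_c)\end{pmatrix}=0 .
\]
The determinant of the two columns is $T_{ab}(q_c)$. It therefore vanishes unless $x_0=q_a$ and $q_c=q_b$. These two equalities mean that $a=(p,q)$, $b=(q,r)$, $c=(p,r)$.

In that case \eqref{val} gives $T_{ab}(r)=\Theta(p,q,r)/(qr)$ and $D_c'(r)=d(p,r)/r$. Finally, $T_{ba}(r)\neq0$ would require $q_b=p_a$, that is, $r=p$. This is impossible for generic $c$.
\end{proof}

\medskip\noindent{\bf (3)} The quadratic part of a conserved functional.

For a rational function $f$, define
\begin{equation}\label{Hf}
H_f=\sum_{\xi\in\mathbb P^1}\Res_{x=\xi}f(x)h(x)\frac{dx}x .
\end{equation}
Only $0$, $\infty$ and the poles of $f$ contribute. So $H_f$ is a finite combination of the $h_{\xi,j}$, and it is conserved. Since $h^{(1)}(x)=w(x)$, the residue theorem gives $H_f^{(1)}=0$.

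Next, \eqref{born} and the identity $D_{-\kappa}(zx)=-D_\kappa(x)$ give
\begin{equation}\label{h2}
h^{(2)}(\kappa,w;-\kappa,w')=G(x/z)-G(x),\qquad G(x)=\frac{w(x)w'(zx)}{D_\kappa(x)} .
\end{equation}
The poles that depend on $\kappa$ are not included in the sum \eqref{Hf}. By the residue theorem, $H_f^{(2)}$ is minus the sum of the residues at those poles. For a generic mode $a=(p,q)$ and $w=w_a$ we have $G(x)=w'(zx)/(x-q)$. Hence
\begin{equation}\label{Hf2}
H_f^{(2)}(a;-\kappa_a,w')=-\frac{f(p)-f(q)}q\,w'(p).
\end{equation}
Now let $c$ be a mode over $-\kappa_a$. The number $p$ is a root of $D_c$, so $w_c(p)=0$ unless $c=(q,p)$. With \eqref{val} we obtain
\begin{equation}\label{diag}
H_f^{(2)}(a,c)=\begin{cases}\dfrac{d(p,q)}{pq}\,\big(f(p)-f(q)\big),& c=(q,p),\\[2mm] 0,& c\ne(q,p).\end{cases}
\end{equation}

\begin{lemma}\label{quad}
If $I$ is conserved and $I^{(1)}=0$, then $I^{(2)}=H_f^{(2)}$ for some $f\in\C(x)$.
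\end{lemma}

\begin{proof}
By Lemma \ref{dens}(d) and \eqref{lin}, the components of degrees two and three of $I_t=0$ are
\begin{equation}\label{two}
(\omega_a+\omega_b)\,I^{(2)}(a,b)=0\qquad(\kappa_a+\kappa_b=0)
\end{equation}
and
\begin{equation}\label{three}
(\omega_a+\omega_b+\omega_c)\,I^{(3)}(a,b,c)+\sum_{\rm cyclic}I^{(2)}\big(-\kappa_c,K^{(2)}(a,b);\,c\big)=0
\end{equation}
for $\kappa_a+\kappa_b+\kappa_c=0$. By Lemma \ref{dens}(c), each factor of a denominator in \eqref{three} depends on just one of the three momenta. So \eqref{three} holds whenever each of the three modes is generic, even if they satisfy further relations among themselves.

Let $p,q,r$ be independent indeterminates, and work in an algebraic closure of $\C(p,q,r)$. Take $a=(p,q)$, $b=(q,r)$, and any mode $c$ over $\kappa_{(r,p)}$. We first show that
\begin{equation}\label{off}
I^{(2)}\big((p,r),c\big)=0\qquad\text{if }c\ne(r,p).
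\end{equation}
If $\omega_c\ne\omega_{(r,p)}$, this follows from \eqref{two}. Otherwise $\omega_a+\omega_b+\omega_c=0$, and the first term of \eqref{three} vanishes. Expand each $K^{(2)}$ in the basis of modes. By \eqref{two}, only those coefficients contribute to which Lemma \ref{vertex} applies.

The term with $K^{(2)}(a,b)$ then equals
\[
\frac{\Theta(p,q,r)}{q\,d(p,r)}\,I^{(2)}\big((p,r),c\big).
\]
The term with $K^{(2)}(b,c)$ vanishes unless $p_c=r$ or $q_c=q$. The term with $K^{(2)}(c,a)$ vanishes unless $q_c=p$ or $p_c=q$. Now $p_c$ and $q_c$ are algebraic over $\C(p,r)$, so neither equals $q$. Also $p_c/q_c=r/p$, so either of $p_c=r$ and $q_c=p$ would force $c=(r,p)$. Thus the last two terms vanish. Since $\Theta\neq0$, this proves \eqref{off}.

Define a rational function $g$ by
\[
I^{(2)}\big((p,r),(r,p)\big)=\frac{d(p,r)}{pr}\,g(p,r).
\]
The symmetry of $I^{(2)}$ gives $g(r,p)=-g(p,r)$. For $c=(r,p)$, equation \eqref{three} and Lemma \ref{vertex} give
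\[
\frac{\Theta(p,q,r)}{pqr}\,\big(g(p,r)+g(q,p)+g(r,q)\big)=0 .
\]
So $g(p,r)=g(p,q)-g(r,q)$. Choose $q_0\in\C$ such that $f(x)=g(x,q_0)$ is defined. Then $g(p,r)=f(p)-f(r)$.

Comparison with \eqref{diag} shows that $I^{(2)}$ and $H_f^{(2)}$ agree on all pairs of generic modes with opposite momenta. The modes give bases of $\V$, so $I^{(2)}=H_f^{(2)}$.
\end{proof}

\medskip\noindent{\bf (4)} The terms of higher degree.

\begin{lemma}\label{high}
If $I$ is conserved and $I^{(1)}=I^{(2)}=0$, then $I=0$.
\end{lemma}

\begin{proof}
Suppose that $I^{(m)}$, with $m\ge3$, is the first nonzero component. Then
\[
(\omega_{a_1}+\dots+\omega_{a_m})\,I^{(m)}(a_1,\dots,a_m)=0 .
\]
In the complex manifold $\kappa_1+\dots+\kappa_m=0$, take a small ball on which $I^{(m)}$ is holomorphic and every $\kappa_i$ is regular. There the modes over $\kappa_i$ are holomorphic functions of $\kappa_i$. For some choice of these branches, $I^{(m)}(a_1,\dots,a_m)$ is not identically zero. For that choice, $\sum\omega_{a_i}(\kappa_i)=0$ on the ball.

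Use the additive coordinates $(\ln z_i,\eta_i)$, $i<m$. Differentiation with respect to $\kappa_1$ shows that the gradient of $\omega_{a_1}$ at $\kappa_1$ equals the gradient of $\omega_{a_m}$ at $\kappa_m$. Since $m\ge3$, we can move $\kappa_m$ freely while $\kappa_1$ stays fixed. So $\omega_{a_m}$ has constant gradient. Hence, on an open set of pairs $(p,q)$,
\[
Q(p)-Q(q)=\gamma_0+\gamma_1\ln(p/q)+\gamma_2\big(P(p)-P(q)\big)
\]
with constant $\gamma_i$. Applying $p\,\partial_p$ gives $\dot Q=\gamma_1+\gamma_2\dot P$. This contradicts the linear independence of $\dot Q,\dot P,1$.
\end{proof}

\medskip\noindent{\bf (5)} Proof of Theorem \ref{main}.

By Lemmas \ref{quad} and \ref{high}, every conserved functional without linear part equals some $H_f$. By \eqref{diag} and Lemma \ref{high}, $H_f=0$ exactly when $f$ is constant.

Let $\mathcal C$ be the span of the $h_{\infty,j}$ with $0\le j\le N-1$ and the $h_{0,j}$ with $-M\le j\le-1$. The linear parts of these $N+M$ functionals are the $\int v_j$, which form a basis of the linear functionals. Therefore the space of conserved functionals is
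\begin{equation}\label{sum}
\mathcal C\oplus\{H_f:\ f\in\C(x)/\C\}.
\end{equation}

Partial fractions for $f(x)/x$ give a basis of $\C(x)/\C$. It consists of the $x^{-j}$ with $j\ne0$, and the $x(x-\xi)^{-j-1}$ with $\xi\in\C^*$, $j\ge0$. From \eqref{Hf},
\[
H_{x^{-j}}=h_{0,j}-h_{\infty,j},\qquad H_{x(x-\xi)^{-j-1}}\equiv h_{\xi,j}\pmod{\mathcal C}.
\]
Modulo $\mathcal C$, the first of these is $h_{0,j}$ for $j\ge1$ and $-h_{\infty,j}$ for $j\le-1$. This gives the stated basis.

The relation $H_1=0$ says that $h_{0,0}=h_{\infty,0}$. To identify this functional, note that the coefficient of $x^0$ in $[B,v](x)$ is $\sum_j(1-E^{-j})(B_jE^jv_{-j})$. So \eqref{K} and Theorem \ref{laws} give $\int K_0=0$, and $\int v_0$ is conserved. The difference $h_{\infty,0}-\int v_0$ has no linear part. By \eqref{h2} it has no quadratic part either. It vanishes by Lemma \ref{high}. \qed

\medskip\noindent{\bf (6)} The local conserved quantities.

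\begin{theorem}\label{local}
Consider any nontrivial flow.

{\rm(i)} A basis of the $y$-local conserved functionals consists of the $h_{\infty,j}$ with $j\le N-1$ and, if $M\ge1$, the $h_{0,j}$ with $j\ge-M$, $j\ne0$.

{\rm(ii)} The local conserved functionals form a space of dimension $2$ if $M=0$, and of dimension $3$ if $M\ge1$. Up to additive constants, the densities of a basis are
\[
\begin{array}{c|c|c}
 & M=0 & M\ge1\\ \hline
N=1 & u_0,\ \ u_0^2 & u_0,\ \ u_{-1}+\tfrac12u_0^2,\ \ \ln u_{-M}\\
N\ge2 & u_0,\ \ u_{N-1} & u_0,\ \ u_{N-1},\ \ \ln u_{-M}
\end{array}
\]
\end{theorem}

\begin{proof}
(i) The listed functionals are $y$-local, and their span contains $\mathcal C$. It also contains $H_f$ for every $f\in\Lambda$. By \eqref{sum}, it remains to show that $f\in\Lambda$ whenever $H_f$ is $y$-local.

Put $w'=1$ and $p=zq$ in \eqref{Hf2}. As functions of $q$, both $\eta_a$ and the coefficients of $w_a$ lie in $\C(z)\otimes\Lambda$. If $H_f^{(2)}$ is polynomial in $\eta$, it follows that $(f(zq)-f(q))/q$ lies in $\C(z)\otimes\Lambda$. But any finite pole of $f$ is also a pole of $f(zq)-f(q)$, since $z$ is an indeterminate. So $f$ has no pole in $\C^*$, and none at $0$ if $M=0$. Thus $f\in\Lambda$.

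(ii) By Section 3(4) and Theorem \ref{main}, the table spans the same space as $h_{\infty,0}$, $h_{\infty,N-1}$, $h_{\infty,-1}$ (if $N=1$) and $h_{0,-M}$ (if $M\ge1$). These are local members of the basis. Let $I$ be local and conserved. By (i), after subtracting a combination of them we may assume that
\[
I=\sum_j\mu_jh_{\infty,j}+\sum_j\nu_jh_{0,j}.
\]
In the first sum $j\le N-2$ and $j\ne0$, and also $j\ne-1$ if $N=1$. In the second sum $j\ge1-M$ and $j\ne0$; this sum is absent if $M=0$. We must show that all $\mu_j$ and $\nu_j$ vanish.

Take $w=x^i$ and $w'=x^{i'}$ in \eqref{h2}. The sum $l=i+i'$ can be any integer in $[-2M,2N-2]$. Put $\Delta=P(zx)-P(x)$. At $\infty$, and at $0$ if $M\ge1$, we have $1/D_\kappa=\sum_{s\ge0}\eta^s\Delta^{-s-1}$. So the coefficient of $\eta^s$ in $z^{-i'}I^{(2)}$ is
\[
R_{l,s}=\sum_j\mu_j(z^{-j}-1)\big[x^l\Delta^{-s-1}\big]_{\infty,j}+\sum_j\nu_j(z^{-j}-1)\big[x^l\Delta^{-s-1}\big]_{0,j},
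\]
where the brackets denote the coefficient of $x^j$ at the indicated point. Since $I$ is local, every $R_{l,s}$ is a Laurent polynomial in $z$. The expansions of $x^l\Delta^{-s-1}$ at $\infty$ and at $0$ begin with
\[
\frac{x^{\,l-N(s+1)}}{(z^N-1)^{s+1}}\qquad\text{and}\qquad \frac{x^{\,l+M(s+1)}}{\big(\bar u_{-M}(z^{-M}-1)\big)^{s+1}}
\]
respectively.

If some $\mu_j\neq0$, let $j_0$ be the smallest such index. Write $j_0=l_0-N(s_0+1)$ with $N-1\le l_0\le2N-2$. Then $s_0\ge0$, and the first sum in $R_{l_0,s_0}$ equals
\begin{equation}\label{first}
\mu_{j_0}\,\frac{z^{-j_0}-1}{(z^N-1)^{s_0+1}} .
\end{equation}
This is a Laurent polynomial only if $s_0=0$ and $N$ divides $j_0$. In that case $-1\le j_0\le N-2$, so either $j_0=0$, or $j_0=-1$ and $N=1$. Both are excluded. Hence \eqref{first} is not a Laurent polynomial.

If some $\nu_j\ne0$, let $j_1$ be the largest such index. Write $j_1=l_1+M(s_1+1)$ with $-2M\le l_1\le-M-1$. Then $s_1\ge0$, and the second sum in $R_{l_1,s_1}$ equals
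\begin{equation}\label{second}
\nu_{j_1}\,\frac{z^{-j_1}-1}{\big(\bar u_{-M}(z^{-M}-1)\big)^{s_1+1}} .
\end{equation}
This is a Laurent polynomial only if $s_1=0$ and $M$ divides $j_1$. That would force the excluded value $j_1=-M$.

If only one of the two sums in $I$ is nonzero, we already have a contradiction. Suppose both are nonzero, and note that $l_1<l_0$. If $s_0\ge s_1$, then $l_0+M(s_0+1)>j_1$. The second sum in $R_{l_0,s_0}$ then vanishes, so $R_{l_0,s_0}$ equals \eqref{first}. If $s_1>s_0$, then $l_1-N(s_1+1)<j_0$. The first sum in $R_{l_1,s_1}$ then vanishes, so $R_{l_1,s_1}$ equals \eqref{second}. Either case contradicts locality.
\end{proof}

\section{Conclusions and discussions}

We have found all autonomous conserved quantities of the Blaszak--Szum hierarchies, in the class of formal series with rational nonlocalities. All nontrivial flows of one hierarchy have the same conserved quantities. Apart from $N+M$ functionals with a linear part, they correspond bijectively to rational functions of the spectral parameter modulo constants. The fluxes are given by Theorem \ref{laws}.

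In the three cases of [2] with $M=1$, formula \eqref{zhu} and Theorem \ref{main} show that the quantities constructed there are nontrivial and linearly independent. Their span contains none of the $h_{\infty,j}$ with $j\le N-1$, $j\ne0$. For the Toda lattice \eqref{toda}, the energy \eqref{energy} is one of the missing quantities. For the differential-difference KP equation \eqref{dkp}, the single sequence $h_{\infty,j}$ exhausts the $y$-local quantities. Theorem \ref{local}(ii) shows that the nonlocality met in [1, 2, 6] cannot be removed by another choice of densities in the variables $u_j$. This holds even for \eqref{toda}, although that equation is itself local.

Our statements are algebraic, and we make no claim about convergence of the series. Densities that depend explicitly on $n$, $y$ or $t$, such as the second sequence in [6], lie outside the class considered here. So do the densities of [2] for $M=0$, which contain integrals from the fixed base point $y=0$; their translation invariant counterparts are the $\sigma_{0,j}$. It would be interesting to extend the classification to such non-autonomous densities.

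\end{document}
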